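\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sph}{\mathcal{S}^{d-1}}
\newcommand{\PRM}{\mathrm{PRM}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tod}{\overset{\mathcal{D}}{\longrightarrow}}
\newcommand{\eps}{\varepsilon}

\title{Existence and non-existence of limit laws for the diameter\\ of random points in tame and in smoothly bounded sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when the largest distance among $n$ independent random points in $\R^d$ has a limit law. We prove that it has one for the uniform distribution on every compact semialgebraic or subanalytic body, whatever the structure of its diameters. More generally, for densities definable from analytic functions and the exponential, a limit law exists if and only if a weak tail condition holds. For sets with a $C^2$ boundary at the poles we determine the asymptotic distribution in all cases excluded by the uniqueness and curvature hypotheses of Schrempp's theorem. This gives explicit Weibull limits for manifolds of diameters, for bodies of constant width and for Pearson Type II distributions on ellipsoids with several major axes. Finally, we construct a $C^\infty$ convex body with a unique diameter for which there is no limit law.
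\end{abstract}

\section{Introduction}

Fix $d\ge2$, let $Z,Z_1,Z_2,\ldots$ be i.i.d.\ random vectors in $\R^d$ with a Lebesgue density $f$, and put
\[
M_n:=\max_{1\le i,j\le n}|Z_i-Z_j|.
\]
We say that $M_n$ \emph{has a limit law} if $a_n(b_n-M_n)$ converges in distribution to a non-degenerate limit for some $a_n>0$ and $b_n\in\R$. Since the distances are dependent, classical extreme value theory does not decide whether this happens, and the question has so far been answered one family of distributions at a time.

For unbounded supports, Gumbel limits were found by Matthews and Rukhin \cite{MR} for the spherical normal distribution, by Henze and Klein \cite{HK} for Kotz distributions, and by Jammalamadaka and Janson \cite{JJ} for a large class of spherically symmetric distributions. Henze and Lao \cite{HL} treated power tails, and Demichel, Fermin and Soulier \cite{DFS} treated elliptical distributions. For bounded supports, Appel, Najim and Russo \cite{ANR} studied planar sets with pointed ends. Mayer and Molchanov \cite{MM} and Lao \cite{Lao} settled the ball, and Lao also dealt with cubes and regular polygons.

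The most general result for smooth supports is due to Schrempp \cite{S19}, who extended his work \cite{S16} on ellipsoids with a unique major axis. Suppose that the diameter $D$ of the support is attained by exactly one pair of points, the poles. Suppose further that the boundary is $C^2$ at the poles, that its Hessians $H_\ell,H_r$ there satisfy a non-degeneracy condition, and that $f$ is continuous at the poles with values $p_\ell,p_r>0$. Then
\begin{equation}\label{eq:schrempp}
n^{\frac{2}{d+1}}(D-M_n)\tod\min_{i,j\ge1}\Big\{\mathcal X_{i,1}+\mathcal Y_{j,1}-\frac1{2D}\big|\widetilde{\mathcal X}_i-\widetilde{\mathcal Y}_j\big|^2\Big\},
\end{equation}
where $\{\mathcal X_i\}$ and $\{\mathcal Y_j\}$ are independent Poisson processes with intensities $p_\ell$ and $p_r$ on the paraboloids $\{z_1\ge\frac12\widetilde z^\top H_\ell\widetilde z\}$ and $\{z_1\ge\frac12\widetilde z^\top H_r\widetilde z\}$. Finitely many such pairs of poles lead to a minimum of independent limits of this kind \cite[Section 6.1]{S19}. The case of degenerate curvature was left aside in \cite{S19}, and Pearson Type II distributions on ellipsoids with several major axes were posed there as an open problem. Henze \cite{H26} and Henze and Jammalamadaka \cite{HJ} recently obtained Weibull limits for the uniform distribution on such ellipsoids. The latter paper asks for extensions to other densities, to more general convex bodies, and to arbitrary manifolds of diameters.

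We remove the assumptions on the diameters altogether. Theorem~\ref{thm:tame} settles the existence of a limit law for all densities that are definable in the o-minimal structure $\R_{\rm an,exp}$, and it gives the general form of the limit. It requires no smoothness, convexity, symmetry or boundedness. Theorem~\ref{thm:smooth} returns to sets that are merely $C^2$ at the poles and treats every such set to which Schrempp's results do not apply. It answers the questions just mentioned. Theorem~\ref{thm:counter} shows that in Theorem~\ref{thm:tame} definability cannot be replaced by $C^\infty$ smoothness, even for convex bodies with a unique diameter.

The proof of Theorem~\ref{thm:tame} does not compute the limit. It shows that the distribution function of the Poissonized diameter is a uniform limit of definable functions, and such functions cannot oscillate. The obstacle is that integrals of definable functions need not be definable \cite{DMM97}. We prove that they are definable up to a factor arbitrarily close to $1$. This is a version with parameters of Rosenlicht's asymptotic integration in Hardy fields \cite{Ros}, from which we take the basic idea. The truncation by degrees and the form of the limit come from the theory of graphexes \cite{BCCL}. In Theorem~\ref{thm:smooth} we use Poisson approximation for pairs, as in \cite{SB,LM,HJ}.

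Section~\ref{sec:fund} fixes the notation, and Section~\ref{sec:main} states the conditions and main results. These are proved in Sections~\ref{sec:proof1} and \ref{sec:proof2}. Sections~\ref{sec:unique} and \ref{sec:nonunique} apply them to sets with and without a unique diameter. Two lemmas are proved in the Appendix.

\section{Fundamentals}\label{sec:fund}

We write $\widetilde z:=(z_2,\ldots,z_d)$ for $z\in\R^d$, $s_+:=\max\{s,0\}$, and $B_\varrho(z)$ for a closed ball. Integrals over the unit sphere $\Sph$ and its submanifolds refer to surface measure. A Poisson process with intensity measure $\mu$ is denoted by $\PRM(\mu)$; see \cite{LP} for thinning, superposition and the Mecke formula. For regular variation and domains of attraction we refer to \cite{Res}.

Throughout, $E$ is a closed set outside which $f$ vanishes and whose diameter $D\in(0,\infty]$ equals that of the support of the distribution $\P_Z$. If $D<\infty$, a pair $x,y\in E$ with $|x-y|=D$ is \emph{a diameter}, and its points are \emph{poles}. The set $\mathcal P$ of poles is compact. By compactness, both points of a pair in $E$ whose distance is close to $D$ lie close to $\mathcal P$. We put
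\[
\overline F(r):=\P(|Z_1-Z_2|>r)\qquad\text{and, if $D<\infty$,}\qquad p(t):=\overline F(D-t).
\]
These functions are continuous, since $Z_1-Z_2$ has a density.

Start with the semialgebraic sets, the graphs of analytic functions restricted to compact cubes, and the graph of $\exp:\R\to\R$. The sets obtained from these by finitely many Boolean operations, products and projections are called \emph{definable} (in $\R_{\rm an,exp}$). A function is definable if its graph is. For functions that may take the value $\infty$, we require that the set where they do so and their restriction to its complement are definable. If the graph of $\exp$ is omitted, one obtains the \emph{globally subanalytic} sets. They include all compact subanalytic sets, in particular all compact domains with real-analytic boundary. We use two known facts.

\begin{itemize}
\item[(D1)] $\R_{\rm an,exp}$ is o-minimal \cite{DM,DMM94}, so that the cell decomposition theorem holds \cite{vdD98}. A definable function of one variable is piecewise $C^2$ and monotone, with finitely many pieces, and it has one-sided limits in $[-\infty,\infty]$. Inverses, derivatives, infima and limits of definable functions are definable.
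\item[(D2)] If the fibers $A_t$, $0<t<1$, of a globally subanalytic set have finite positive volume, this volume is asymptotic to $ct^q|\log t|^k$ as $t\downarrow0$, with $c>0$, $q\in\mathbb Q$ and an integer $k\ge0$. This follows from \cite{CLR} and Puiseux expansion.
\end{itemize}

\section{Conditions and main results}\label{sec:main}

Our first condition does not mention the number or the shape of the diameters.

\begin{condition}\label{c:tame}
We have $f=wf_0$, where $f_0\ge0$ is definable and vanishes outside $E$. Either $w\equiv1$, or $E$ is bounded and $w:E\to[0,\infty)$ is continuous and positive at each pole.
\end{condition}

Examples are the normal, Kotz and Pearson Type II distributions with arbitrary parameters, finite mixtures of these, and the uniform distributions on polytopes, superellipsoids, Reuleaux polygons and Meissner bodies.

\begin{theorem}\label{thm:tame}
Suppose that Condition~\ref{c:tame} holds.
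\begin{itemize}
\item[(a)] There are a definable function $V$, strictly increasing to $D$ on a half-line, and a random variable $W$ with a continuous distribution on $(0,\infty)$, such that
\[
\P\big(M_n\le V(n/s)\big)\to\P(W>s),\qquad s>0.
\]
\item[(b)] $M_n$ has a limit law if and only if, for some $\kappa>0$ and as $r\uparrow D$,
\begin{equation}\label{eq:tail}
\overline F(r)=O\big((D-r)^\kappa\big)\ \text{ if }D<\infty,\qquad\overline F(r)=O(r^{-\kappa})\ \text{ if }D=\infty.
\end{equation}
In this case there is an $\alpha\in\R$ such that, with $\log W$ as the limit for $\alpha=0$,
\[
\frac{V(n)-M_n}{nV'(n)}\tod\frac{W^\alpha-1}{\alpha}.
\]
\item[(c)] There are $c_1,c_2\ge0$, a $\sigma$-finite measure space $(\Omega,\nu)$, a measurable $S:\Omega\to[0,\infty)$ and a symmetric measurable $J:\Omega^2\to[0,1]$ such that, with $\{\mathcal X_i\}$ a $\PRM(s\nu)$,
\[
\P(W>s)=e^{-c_1s-c_2s^2}\,\E\Big[\prod_ie^{-sS(\mathcal X_i)}\prod_{i<j}\big(1-J(\mathcal X_i,\mathcal X_j)\big)\Big].
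\]
\end{itemize}
\end{theorem}

The bound \eqref{eq:tail} holds if $E$ is bounded and $f\in L^q$ for some $q>1$, by H\"older's inequality. It also holds if $D=\infty$ and $\E|Z|^\kappa<\infty$ for some $\kappa>0$. The proof applies verbatim to every definable norm, for instance to the $p$-norms. It does not give $V$ or the data in (c) in closed form, and we do not determine which data occur.

\begin{corollary}\label{cor:sub}
Let $E$ be a compact subanalytic set that is the closure of its interior, and let $f:E\to[0,\infty)$ be continuous and positive at each pole. Then
\[
a_n(D-M_n)\tod W^\alpha
\]
for a regularly varying sequence $(a_n)$ of index $\alpha\in(0,4/(d+3)]$. If $E$ is convex, then $\alpha\ge1/d$.
\end{corollary}

The two bounds on $\alpha$ are attained by the ball and the cube \cite{MM,Lao}. We now drop definability and assume smoothness instead.

\begin{condition}\label{c:smooth}
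$E$ is compact. In a neighborhood of each pole it coincides, after a rotation, with the closed region below the graph of a $C^2$ function.
\end{condition}

\begin{condition}\label{c:dens}
For some $\beta>-1$ we have $f(z)=w(z)\dist(z,\partial E)^\beta$ in the interior of $E$, where $w:E\to[0,\infty)$ is continuous and positive at each pole.
\end{condition}

For a unique diameter and $\beta=0$, these are the local assumptions made in Conditions 2 and 4 of \cite{S19}. Let $H_x$ be the second fundamental form of $\partial E$ at a pole $x$, that is, the Hessian of the depth of $\partial E$ below its tangent hyperplane at $x$.

\begin{lemma}\label{lem:poles}
Under Condition~\ref{c:smooth}, each pole $x$ belongs to exactly one diameter $\{x,x^*\}$, and $u=(x-x^*)/D$ is normal to $\partial E$ at both of its ends. On $u^\perp$, the forms $H_x$ and $H_{x^*}$ are positive definite, and the form
\[
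q_x(z,z'):=\tfrac12z^\top H_xz+\tfrac12z'^\top H_{x^*}z'-\tfrac1{2D}|z-z'|^2
\]
is positive semi-definite. It fails to be definite if and only if $D$ is an eigenvalue of $H_x^{-1}+H_{x^*}^{-1}$. If $q_x$ is definite for every pole, there are only finitely many diameters.
\end{lemma}

The proof is in the Appendix. We call a diameter \emph{degenerate} if $q_x$ is not definite. Up to a positive factor and a choice of bases, $q_x$ is the form of the matrix $A(1)$ in \cite{S19}, and Condition 3 of that paper is equivalent to its definiteness. So, if $\beta=0$ and no diameter is degenerate, the limit is given by \eqref{eq:schrempp} and its extension to finitely many diameters. The next theorem covers all other sets.

For $u\in\Sph$, put
\[
\Delta(u):=D-\max\{r\ge0:ru\in E-E\}.
\]
The zeros of $\Delta$ form the compact set $\mathcal U$ of directions of diameters. Each $u\in\mathcal U$ equals $(x-x^*)/D$ for exactly one pole $x$, see \eqref{eq:chords} below, and by compactness $x$ depends continuously on $u$. Let $\psi$ be any positive continuous function on $\Sph$ with
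\[
\psi(u)=\frac{w(x)w(x^*)}{\sqrt{\det(H_x+H_{x^*})}},\qquad u\in\mathcal U,
\]
and put $\gamma_0:=\frac{d+3}2+2\beta$.

\begin{theorem}\label{thm:smooth}
Suppose that Conditions~\ref{c:smooth} and \ref{c:dens} hold and that some diameter is degenerate. Then
\begin{equation}\label{eq:uniform}
\sup_{t>0}\Big|\P(D-M_n>t)-\exp\Big(-\frac{n^2}2p(t)\Big)\Big|\to0,
\end{equation}
and, as $t\downarrow0$,
\begin{equation}\label{eq:p}
p(t)\sim\frac{(2\pi)^{\frac{d-1}2}D^{d-1}\Gamma(\beta+1)^2}{\Gamma(\gamma_0+1)}\int_{\Sph}\psi(u)\big(t-\Delta(u)\big)_+^{\gamma_0}\dd u.
\end{equation}
Moreover, $M_n$ has a limit law if and only if $p$ is regularly varying at $0$. Its index $\gamma$ then lies in $[\gamma_0,d+1+2\beta]$, and if $n^2p(t_n)\to2$, we have $\P(D-M_n>t\,t_n)\to\exp(-t^\gamma)$ for each $t>0$.
\end{theorem}

\begin{corollary}\label{cor:analytic}
Let $E$ be a compact domain with real-analytic boundary, and let $f$ be continuous and positive at each pole. Either there are finitely many diameters, all non-degenerate, and Schrempp's limit applies, or
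\[
\P\big(n^{2/\gamma}(\log n)^{k/\gamma}(D-M_n)>t\big)\to\exp(-ct^\gamma),\qquad t>0,
\]
for some $c>0$, some rational $\gamma\in[\frac{d+3}2,d+1]$ and some integer $k\ge0$.
\end{corollary}

\section{Proof of Theorem~\ref{thm:tame}}\label{sec:proof1}

We first state the result on integrals. We then apply it to void probabilities of Poisson processes, and finally pass to the limit.

\subsection{Integrals of definable functions}

\begin{lemma}\label{lem:int}
Let $F:\R^m\times\R^k\to[0,\infty]$ be definable, and let $\eps>0$. There is a definable function $I:\R^m\to[0,\infty]$ with
\[
e^{-\eps}I(\theta)\le\int_{\R^k}F(\theta,y)\dd y\le e^{\eps}I(\theta)\qquad\text{for all }\theta\in\R^m.
\]
\end{lemma}

The proof is in the Appendix. It is the only place where model theory is used.

\subsection{Void probabilities of Poisson random measures}

Fix $r>0$, and call $\{x,y\}$ an \emph{edge} if $|x-y|>r$. For a finite measure $\mu$ on $\R^d$ with a density, let $Q(\mu)=Q(\mu,r)$ be the probability that a $\PRM(\mu)$ contains no edge. Put
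\[
\deg_\mu(x):=\mu\{y:|x-y|>r\},\qquad\mathcal E(\mu):=\int\deg_\mu\dd\mu.
\]
For $x_1,\ldots,x_k\in\R^d$, let
\[
\chi_k(x_1,\ldots,x_k):=\sum_{T\subset\{1,\ldots,k\}}(-1)^{k-|T|}\,\mathbf 1\big\{(x_i)_{i\in T}\text{ contains no edge}\big\}.
\]

\begin{lemma}\label{lem:void}
Let $L>0$.
\begin{itemize}
\item[(a)] $Q$ is decreasing in $\mu$, and $Q(k\mu)\le Q(\mu)^k$ for $k\in\N$. If $e^{-\eps}\mu\le\nu\le e^\eps\mu$, then $|Q(\nu)-Q(\mu)|\le2\eps$.
\item[(b)] If $\deg_\mu\ge L$ on a Borel set $B$, then $0\le Q(\mu)-e^{-\mu(B)}Q(\mu|_{B^c})\le(1+L)e^{-L}$.
\item[(c)] If $\deg_\mu\le L$ holds $\mu$-a.e., then $\mathcal E(\mu)Q(\mu)\le2+4L$. Furthermore,
\[
Q(\mu)=\sum_{k\ge0}\frac1{k!}\int\chi_k\dd\mu^k,\qquad\text{where}\qquad\frac1{k!}\int|\chi_k|\dd\mu^k\le2^{-k}\exp\big(16e^{4L}\mathcal E(\mu)\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first two assertions follow by superposition. If each point is retained with probability $e^{-\eps}$, a given edge survives with probability $e^{-2\eps}$. Hence $Q(\nu)\le Q(e^{-\eps}\mu)\le Q(\mu)+2\eps$, and $\mu$ and $\nu$ may be interchanged.

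(b) The difference is the probability that there is no edge and at least one point in $B$. By the Mecke formula, the expected number of isolated points in a set $B'\subset B$ is $\int_{B'}e^{-\deg_\mu}\dd\mu\le\mu(B')e^{-L}$. If $\mu(B)\le L$, take $B'=B$. Otherwise choose $B'$ with $\mu(B')=L$, and add the probability $e^{-L}$ that $B'$ contains no point.

(c) Write $\mathcal E=\mathcal E(\mu)$. By the Mecke formula, the number of edges has mean $\mathcal E/2$ and variance $\mathcal E/2+\int\deg_\mu^2\dd\mu\le\mathcal E/2+L\mathcal E$. Chebyshev's inequality gives the first assertion. The series is the Cauchy product of the exponential series for $e^{-\mu(\R^d)}$ and $\sum_j\mu^j(\text{no edge})/j!$.

We have $|\chi_k|\le2^k$. If some $x_i$ is isolated, the terms for $T$ and $T\triangle\{i\}$ cancel, so that $\chi_k=0$. Let $u_k$ be the $\mu^k$-measure of the tuples without an isolated point. The graph of such a tuple has a spanning forest of stars with at least two vertices each: take a minimal spanning subgraph without isolated vertices. For $j\ge1$, the $(j+1)$-tuples with a spanning star have measure at most $(j+1)\int\deg_\mu^j\dd\mu\le(j+1)L^{j-1}\mathcal E$. Summing over set partitions with the exponential formula, we get for $z>0$
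\[
\sum_{k\ge0}\frac{u_kz^k}{k!}\le\exp\Big(\mathcal E\sum_{j\ge1}\frac{L^{j-1}z^{j+1}}{j!}\Big)\le\exp\big(\mathcal Ez^2e^{Lz}\big).
\]
Now take $z=4$.
\end{proof}

From now on we write $Q(\lambda,r):=Q(\lambda\P_Z,r)$ for $\lambda>0$.

\begin{lemma}\label{lem:approx}
Under Condition~\ref{c:tame}, for each $\eps>0$ there are an $r_\eps<D$ and a definable function $Q_\eps$ with $|Q(\lambda,r)-Q_\eps(\lambda,r)|\le\eps$ for all $\lambda>0$ and $r_\eps<r<D$.
\end{lemma}

\begin{proof}
It suffices to obtain an error bounded by a fixed multiple of $\eps$. If $w\not\equiv1$, choose a polynomial $P$ with $|\log w-P|<\eps$ on $\mathcal P$. By continuity, this inequality persists on $E\cap O$ for a finite union $O$ of open balls covering $\mathcal P$. For $r$ close to $D$, all edges in $E$ lie in $O$. By Lemma~\ref{lem:void}(a), we may therefore replace $f$ by the definable integrable function $e^Pf_0\mathbf 1_O$, at a cost of $2\eps$. So assume that $f$ is definable, of any finite mass.

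Put $\theta=(\lambda,r)$, and let $\mu_\theta$ have density $\lambda f$. Choose $L$ with $(1+L)e^{-L}\le\eps$. By Lemma~\ref{lem:int} there is a definable $g$ with $g(\theta,x)/2\le\deg_{\mu_\theta}(x)\le2g(\theta,x)$. The sets $B_\theta:=\{x:g(\theta,x)>2L\}$ form a definable family. The degree exceeds $L$ on $B_\theta$ and is at most $4L$ elsewhere. With $\nu_\theta:=\mu_\theta|_{B_\theta^c}$, Lemma~\ref{lem:void}(b) gives
\[
\big|Q(\mu_\theta)-e^{-\mu_\theta(B_\theta)}Q(\nu_\theta)\big|\le\eps.
\]
By Lemma~\ref{lem:int} and the inequality $|e^{-s}-e^{-s'}|\le|\log(s/s')|$, the factor $e^{-\mu_\theta(B_\theta)}$ is uniformly within $\eps$ of a definable function.

For the other factor, choose a definable $h$ with $h(\theta)/2\le\mathcal E(\nu_\theta)\le2h(\theta)$, and put $h_0:=2(2+16L)/\eps$. On $\{h>h_0\}$, Lemma~\ref{lem:void}(c) gives $Q(\nu_\theta)\le\eps$. On $\{h\le h_0\}$, the series for $Q(\nu_\theta)$ converges uniformly, so finitely many terms approximate it within $\eps$. Splitting $\chi_k$ into its positive and negative parts, we write each of these terms as a difference of two integrals of non-negative definable functions. These integrals are bounded on $\{h\le h_0\}$. By Lemma~\ref{lem:int}, they are uniform limits of definable functions on this set.
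\end{proof}

\subsection{Main part of the proof of Theorem~\ref{thm:tame}}

For $k<l$, exchangeability shows that $\P(M_k\ne M_l)\le2(l-k)/l$, where $M_0:=0$. An independent Poisson variable $N_n$ with mean $n$ satisfies $\E|N_n-n|\le\sqrt n$. Hence
\begin{equation}\label{eq:depois}
|\P(M_n\le r)-Q(n,r)|\le\P(M_n\ne M_{N_n})\le2/\sqrt n\qquad\text{for all }r>0.
\end{equation}

\begin{proof}[Proof of (a)]
For $r<D$, the function $Q(\cdot,r)$ is continuous and decreases from $1$ to $0$. For $r$ close to $D$, put
\[
\lambda(r):=\inf\{\lambda>0:Q_{1/10}(\lambda,r)<1/2\}.
\]
This function is definable, and continuity gives $0.4\le Q(\lambda(r),r)\le0.6$. Comparing with the expected number of edges, we obtain
\begin{equation}\label{eq:first}
\lambda(r)^2\,\overline F(r)\ge0.8.
\end{equation}
Thus $\lambda(r)\to\infty$ as $r\uparrow D$. By (D1), $\lambda(\cdot)$ has a definable inverse $V$ near $D$, and $V$ is $C^2$ with $V'>0$ on a half-line.

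Fix $s>0$. For each $\eps>0$, the function $\lambda\mapsto Q_\eps(s\lambda,V(\lambda))$ is definable and eventually bounded, so it converges as $\lambda\to\infty$. Since $\eps$ is arbitrary,
\[
\phi(s):=\lim_{\lambda\to\infty}Q\big(s\lambda,V(\lambda)\big)
\]
exists. By Lemma~\ref{lem:void}(a), $\phi$ is continuous and non-increasing, with $\phi(k)\le0.6^k$ and $\phi(1/k)\ge0.4^{1/k}$ for $k\in\N$. Hence $\phi(s)=\P(W>s)$ for a random variable $W$ with a continuous distribution on $(0,\infty)$. Taking $\lambda=n/s$ and using \eqref{eq:depois} proves (a).
\end{proof}

\begin{proof}[Proof of (b)]
With probability tending to $1$, the variable $W_n:=n/\lambda(M_n)$ is defined and $M_n=V(n/W_n)$. By (a), $W_n\tod W$. By (D1), there is an $\alpha\in[-\infty,\infty]$ with
\[
\lambda V''(\lambda)/V'(\lambda)\to-\alpha-1\qquad(\lambda\to\infty).
\]
Disjoint pairs are independent, so $\P(M_n\le r)\le(1-\overline F(r))^{\lfloor n/2\rfloor}$. Together with $\phi(1)\ge0.4$ and \eqref{eq:first}, this gives
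\begin{equation}\label{eq:two}
0.8\,\lambda^{-2}\le\overline F(V(\lambda))\le C\lambda^{-1}\qquad\text{for large }\lambda.
\end{equation}

Let $\alpha$ be finite. Then $V'(s\lambda)/V'(\lambda)\to s^{-\alpha-1}$ locally uniformly in $s>0$, and therefore
\[
\frac{V(n)-V(n/s)}{nV'(n)}\to\frac{s^\alpha-1}\alpha
\]
locally uniformly. Substituting $W_n$ for $s$ gives the stated limit. Moreover, for some $C'$ and large $\lambda$ we have $V(\lambda)\le\lambda^{C'}$ if $D=\infty$, and $D-V(\lambda)\ge\lambda^{-C'}$ if $D<\infty$. So the upper bound in \eqref{eq:two} implies \eqref{eq:tail}.

Now let $\alpha$ be infinite. If $\alpha=-\infty$, then $D=\infty$ and $V$ grows faster than every power. If $\alpha=\infty$, then $D<\infty$ and $D-V$ decays faster than every power. In both cases the lower bound in \eqref{eq:two} shows that \eqref{eq:tail} fails. It remains to exclude a limit law.

Suppose that $Y_n:=a_n(b_n-M_n)\tod Y$ with $Y$ non-degenerate. Choose continuity points $y<y'$ of its distribution with $\P(Y\le y)>0$ and $\P(Y\le y')<1$. Then choose $s_0<s_1<s_2<s_3$ with
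\[
0<\P(W\le s_0)<\P(W\le s_1)<\P(Y\le y),\qquad\P(Y\le y')<\P(W\le s_2)<\P(W\le s_3)<1.
\]
The numbers $y_{n,i}:=a_n(b_n-V(n/s_i))$ satisfy $\P(Y_n<y_{n,i})\to\P(W\le s_i)$. By tightness they are bounded, and $y_{n,2}-y_{n,1}\ge y'-y$ for large $n$. Hence the increments $d_{n,i}:=V(n/s_{i-1})-V(n/s_i)$ satisfy $d_{n,1}+d_{n,3}=O(d_{n,2})$. But $V'$ is eventually monotone, and for $s>1$ the ratio $V'(s\lambda)/V'(\lambda)$ tends to $\infty$ if $\alpha=-\infty$ and to $0$ if $\alpha=\infty$. Thus $d_{n,1}/d_{n,2}\to\infty$ in the first case and $d_{n,3}/d_{n,2}\to\infty$ in the second, a contradiction.
\end{proof}

\begin{proof}[Proof of (c)]
A \emph{graphex} is a tuple $(J,S,c_2,(\Omega,\nu))$ as in (c), subject to a local finiteness condition. It defines a finite random graph $G_s$ for each $s>0$. One joins the points of a $\PRM(s\nu)$ independently with probabilities $J(x,y)$, attaches a Poisson number of leaves with mean $sS(x)$ to each point $x$, adds a Poisson number of isolated edges with mean $c_2s^2$, and deletes isolated vertices. So the right-hand side in (c) is $e^{-c_1s}\,\P(G_s\text{ is empty})$.

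We use the compactness theorem of \cite[Section 2]{BCCL} in the following form. Consider a sequence of graphexes with $S=0$ and $c_2=0$. Suppose that for each $\eps>0$ one can delete a set of measure at most $\eps$ from each of them so that afterwards the degrees $\int J(x,\cdot)\dd\nu$ and the masses $\int J\dd\nu^2$ are bounded, uniformly along the sequence. Then, along a subsequence, the graphs $G_s$ converge in distribution to those of some graphex, for every $s$.

Let $\mu_k:=k\P_Z$, let edges refer to $r=V(k)$, and write $\deg_k$ for the degree. Since $Q(\mu_k)\ge0.4$, Lemma~\ref{lem:void}(b) shows that $\mu_k(\deg_k>L)$ is bounded in $k$ for large $L$. Pass to a subsequence along which it converges to some $c(L)$ for each large integer $L$. Put $c_1:=\lim_{L\to\infty}c(L)$, and let $L_k\to\infty$ so slowly that $\mu_k(\deg_k>L_k)\to c_1$. If $\nu_k$ is the restriction of $\mu_k$ to $\{\deg_k\le L_k\}$, then Lemma~\ref{lem:void}(b) yields
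\[
e^{-c_1s}Q(s\nu_k)\to\phi(s),\qquad s>0.
\]
We have $\nu_k(\deg_k>L)\to c(L)-c_1$, which is small for large $L$. By Lemma~\ref{lem:void}(a) and (c), the restriction of $\nu_k$ to $\{\deg_k\le L\}$ has $\mathcal E\le(2+4L)/0.4$. So the compactness theorem applies to the kernels $\mathbf 1\{|x-y|>V(k)\}$ on $(\R^d,\nu_k)$. Since $Q(s\nu_k)$ is the probability that the corresponding $G_s$ is empty, (c) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sub}]
Condition~\ref{c:tame} holds with $f_0=\mathbf 1_E$. Let $u\in\Sph$, $r>0$ and $y,z\in E\cap(E+ru)$. Then $|y-z\pm ru|\le D$, that is,
\begin{equation}\label{eq:chords}
|y-z|^2+2r|\langle y-z,u\rangle|\le D^2-r^2.
\end{equation}
This holds for every set of diameter $D$. It shows that $E\cap(E+ru)$ has volume $O((D-r)^{(d+1)/2})$ as $r\uparrow D$, uniformly in $u$. Since $f$ is bounded near $\mathcal P$, integration over $r$ and $u$ gives $p(t)=O(t^{(d+3)/2})$. Thus \eqref{eq:tail} holds, and \eqref{eq:two} gives $D-V(n)\ge cn^{-4/(d+3)}$ with $c>0$.

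Fix a diameter. By (D2), there is an $N$ such that the open balls of small radius $t$ around its ends have probability at least $ct^N$. For convex $E$ we can take $N=d$. Hence $\P(M_n\le D-2t)\le2\exp(-cnt^N)$, and $\phi(1)>0$ forces $D-V(n)=O(n^{-1/N})$. By Karamata's theorem, $D-V(\lambda)=\int_\lambda^\infty V'$ is regularly varying of index $-\alpha$. So $1/N\le\alpha\le4/(d+3)$, and
\[
\frac{D-M_n}{D-V(n)}=\frac{D-V(n/W_n)}{D-V(n)}\tod W^\alpha.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:smooth}}\label{sec:proof2}

Smoothness limits the number of nearly diametral partners of a single point, whereas a degenerate diameter produces many nearly diametral pairs. Together, these two effects make the pairs asymptotically independent.

\subsection{Geometric considerations}

Let $\{x,x^*\}$ be a diameter with direction $u$, and let $z,z'\in u^\perp$. As $z,z',\eta,\eta'\to0$,
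\begin{equation}\label{eq:taylor}
D-\big|(x+z-\eta u)-(x^*+z'+\eta'u)\big|=\eta+\eta'-\frac{|z-z'|^2}{2D}+o(|z|^2+|z'|^2).
\end{equation}
Put $\delta(t):=\sup_{x\in E}\P(|Z-x|>D-t)$.

\begin{lemma}\label{lem:cap}
Under Conditions~\ref{c:smooth} and \ref{c:dens}, we have $\delta(t)=O(t^{(d+1)/2+\beta})$ as $t\downarrow0$. If some diameter is degenerate, then $p(t)/t^{d+1+2\beta}\to\infty$.
\end{lemma}

\begin{proof}
By Condition~\ref{c:smooth} and compactness, there is a $\varrho>0$ such that each point of $E$ close to $\mathcal P$ lies in a ball of radius $\varrho$ contained in $E$. Let $t$ be small, let $x\in E$, and suppose that $A:=\{y\in E:|y-x|>D-t\}$ is not empty. Then $x\in B_\varrho(c)\subset E$ for some $c$, and consequently $E\subset B_{D-\varrho}(c)$. For $y\in A$,
\[
2\langle y-c,c-x\rangle=|y-x|^2-|y-c|^2-|c-x|^2>2\varrho(D-\varrho)-2Dt>0.
\]
Since $|c-x|\le\varrho$, the set $A$ lies in a cap of height $Dt/\varrho$ of $B_{D-\varrho}(c)$. So its diameter is $O(\sqrt t)$. Also, $E\subset B_D(x)$ implies $\dist(y,\partial E)\le t$ on $A$. Thus $A$ lies in one of finitely many boundary charts near $\mathcal P$, in which $w$ is bounded and the vertical distance to the graph is comparable to $\dist(\cdot,\partial E)$. Fubini's theorem gives $\P(Z\in A)=O(t^{(d-1)/2}\,t^{\beta+1})$, uniformly in $x$.

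Now let $\{x,x^*\}$ be degenerate. In the integral defining $p(t)$, substitute the points
\[
x+\sqrt t\,z-t\big(\sigma+\tfrac12z^\top H_xz\big)u\qquad\text{and}\qquad x^*+\sqrt t\,z'+t\big(\sigma'+\tfrac12z'^\top H_{x^*}z'\big)u.
\]
The Jacobian is $t^{d+1}$. For fixed $z,z'$ and $\sigma,\sigma'>0$, these points lie in $E$ for small $t$, at distances asymptotic to $t\sigma$ and $t\sigma'$ from $\partial E$. By \eqref{eq:taylor} and Fatou's lemma,
\[
\liminf_{t\downarrow0}\frac{p(t)}{t^{d+1+2\beta}}\ge w(x)w(x^*)\int_{\sigma,\sigma'>0}(\sigma\sigma')^\beta\,\mathbf 1\{\sigma+\sigma'+q_x(z,z')<1\}\dd\sigma\dd\sigma'\dd z\dd z'.
\]
The integral is positive, and its integrand is invariant under translations along the kernel of $q_x$. Hence it is infinite.
\end{proof}

We will use the following formula, which holds for $b,s>0$ and a positive definite $j\times j$ matrix $H$:
\begin{equation}\label{eq:beta}
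\int_{\R^j}\big(s-\tfrac12\zeta^\top H\zeta\big)_+^b\dd\zeta=\frac{(2\pi)^{j/2}\,\Gamma(b+1)}{\sqrt{\det H}\;\Gamma(b+1+j/2)}\,s^{b+j/2}.
\end{equation}

\begin{lemma}\label{lem:p}
Conditions~\ref{c:smooth} and \ref{c:dens} imply \eqref{eq:p}.
\end{lemma}

\begin{proof}
Polar coordinates for $Z_1-Z_2$ give $p(t)=\int_{\Sph}I_t(u)\dd u$, where
\[
I_t(u):=\int_{D-t}^Dr^{d-1}\int_{\R^d}f(z)f(z-ru)\dd z\dd r.
\]
This vanishes if $\Delta(u)\ge t$. Let $C$ be the constant in \eqref{eq:p}. It suffices to show that $I_t(u)\sim C\psi(u)(t-\Delta(u))^{\gamma_0}$ uniformly on $\{\Delta<t\}$. By compactness, we only have to consider sequences $t_k\to0$ and $u_k\to u$ with $\Delta(u_k)<t_k$. All pairs $z,z-ru_k\in E$ with $r>D-t_k$ then converge uniformly to the unique diameter $\{x,x^*\}$ with direction $u$.

Apply to $E$ rotations that map $u_k$ to $u$ and tend to the identity. Write points as $\zeta+\eta u$ with $\zeta\in u^\perp$, and let $\zeta_0$ be the common projection of $x$ and $x^*$. Near $x$ and $x^*$, the rotated sets are given by $\eta\le s_k(\zeta)$ and $\eta\ge s_k^*(\zeta)$. By the implicit function theorem, $s_k$ and $s_k^*$ converge in $C^2$, on a fixed ball around $\zeta_0$, to the corresponding functions for $E$. Put $\ell_k:=s_k-s_k^*$. The sets $\{\ell_k>D-t_k\}$ shrink to $\zeta_0$, and on them the gradients of $s_k$ and $s_k^*$ tend to $0$. So, for the pairs in question, the distances to the boundary are uniformly asymptotic to the vertical distances $\sigma,\sigma'$ to the two graphs. Since $r=\ell_k(\zeta)-\sigma-\sigma'$, we obtain
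\begin{align*}
I_{t_k}(u_k)&\sim D^{d-1}w(x)w(x^*)\int\!\!\int_{\sigma,\sigma'>0}(\sigma\sigma')^\beta\,\mathbf 1\{\sigma+\sigma'<\ell_k(\zeta)-D+t_k\}\dd\sigma\dd\sigma'\dd\zeta\\
&=D^{d-1}w(x)w(x^*)\frac{\Gamma(\beta+1)^2}{\Gamma(2\beta+3)}\int\big(\ell_k(\zeta)-D+t_k\big)_+^{2\beta+2}\dd\zeta.
\end{align*}
The maximum of $\ell_k$ is $D-\Delta(u_k)$, and it is attained at a point $\zeta_k\to\zeta_0$. The Hessian of $\ell_k$ tends to $-(H_x+H_{x^*})$, uniformly on balls shrinking to $\zeta_0$. On such balls, Taylor's formula therefore gives
\[
\ell_k(\zeta)-D+t_k=t_k-\Delta(u_k)-\tfrac{1+o(1)}2(\zeta-\zeta_k)^\top(H_x+H_{x^*})(\zeta-\zeta_k)
\]
with a uniform $o(1)$. Now apply \eqref{eq:beta} with $j=d-1$ and $b=2\beta+2$, and use $\psi(u_k)\to\psi(u)$.
\end{proof}

\subsection{Main part of the proof of Theorem~\ref{thm:smooth}}

\begin{proof}
Put $N:=\binom n2$. We apply \cite[Theorem 1]{AGG} to the indicators of the events $\{|Z_i-Z_j|>D-t\}$, $i<j$, where two pairs are neighbors if they share an index. Non-neighboring indicators do not contribute, and that theorem bounds $|\P(M_n\le D-t)-e^{-Np(t)}|$ by $(b_1+b_2)/(Np(t))$. Here $b_1$ sums the products of the probabilities of neighboring events, and $b_2$ sums the probabilities of the intersections of distinct neighboring events. We have $b_1\le2nNp(t)^2$, $b_2\le2nNp(t)\delta(t)$ and $p\le\delta$. Hence
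\begin{equation}\label{eq:stein}
\big|\P(D-M_n>t)-e^{-Np(t)}\big|\le4n\delta(t).
\end{equation}
Fix $L>0$, and choose $\tau_n$ with $Np(\tau_n)=L$. Then $\tau_n\to0$, and Lemma~\ref{lem:cap} gives
\[
n\delta(\tau_n)=O\Big(\delta(\tau_n)\big/\sqrt{p(\tau_n)}\Big)\to0.
\]
So the left-hand side of \eqref{eq:stein} tends to $0$ uniformly in $t\le\tau_n$. For $t>\tau_n$, both of its terms are at most $e^{-L}+o(1)$ by monotonicity. Letting $L\to\infty$ and using $N\sim n^2/2$ proves \eqref{eq:uniform}. Formula \eqref{eq:p} is Lemma~\ref{lem:p}.

If $p$ is regularly varying of index $\gamma$, then \eqref{eq:p} and Lemma~\ref{lem:cap} give $\gamma_0\le\gamma\le d+1+2\beta$, and \eqref{eq:uniform} gives the Weibull limit. Conversely, suppose that $M_n$ has a limit law. Since $(1-p(t))^N-e^{-Np(t)}\to0$ uniformly in $t$, the maximum of $N$ independent copies of $|Z_1-Z_2|$ has the same limit law along $N=\binom n2$. The ratio of consecutive values of $N$ tends to $1$, so the convergence extends to all $N$. Thus $|Z_1-Z_2|$ lies in a max-domain of attraction. Its right endpoint is finite, which excludes the Fr\'echet domain. The Gumbel domain would require $p(t)=o(t^k)$ for each $k$, contrary to Lemma~\ref{lem:cap}. So it lies in a Weibull domain, and this means that $p$ is regularly varying.
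\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:analytic}]
By Lemma~\ref{lem:poles}, we may assume that some diameter is degenerate. Given $\eps>0$, choose a polynomial $P$ with $|\log f-P|<\eps$ on $E$ near $\mathcal P$. Let $p_\eps$ be the integral defining $p$, with $f$ replaced by $e^P\mathbf 1_E$. It is the volume function of a globally subanalytic family, so $p_\eps(t)\sim c_\eps t^\gamma|\log t|^k$ by (D2). For small $t$ we have $e^{-2\eps}\le p(t)/p_\eps(t)\le e^{2\eps}$. Hence $\gamma$ and $k$ do not depend on $\eps$, and $p(t)/(t^\gamma|\log t|^k)$ has a finite positive limit. Now use Theorem~\ref{thm:smooth}.
\end{proof}

\section{Applications 1 -- Sets with unique diameter}\label{sec:unique}

Let $h\ge0$ vanish only at $0$, suppose that $u\mapsto h(|\widetilde u|^2)$ is $C^2$ on $\Sph$, and let $h'(0)=0$. For small $\eps>0$, the set
\[
E_h:=\big\{ru:u\in\Sph,\ 0\le r\le1-\eps h(|\widetilde u|^2)\big\}
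\]
is $C^2$-close to the unit ball. It is therefore a centrally symmetric convex body with positive curvature. Its only diameter joins the points $\pm(1,0,\ldots,0)$ and has length $2$. Both Hessians are the identity, so this diameter is degenerate. Since $E_h-E_h=2E_h$, we have $\Delta(u)=2\eps h(|\widetilde u|^2)$. Let $Z$ be uniform on $E_h$. All hypotheses of \eqref{eq:schrempp} then hold, except non-degeneracy.

\begin{example}
Let $h(v)=v^{b/2}$ with $b>2$. Then \eqref{eq:p} gives $p(t)\sim ct^\gamma$ with $\gamma=\frac{d+3}2+\frac{d-1}b$, and $n^{2/\gamma}(2-M_n)$ has a Weibull limit. So every exponent strictly between $\frac2{d+1}$ and $\frac4{d+3}$ occurs for a smooth convex body with a unique diameter.
\end{example}

\begin{theorem}\label{thm:counter}
For each $d\ge2$ there is a centrally symmetric convex body in $\R^d$ with a $C^\infty$ boundary, positive curvature and a unique diameter such that, under the uniform distribution, $M_n$ has no limit law.
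\end{theorem}

\begin{proof}
Let $\vartheta$ be a non-decreasing $C^\infty$ function that equals $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$. Put
\[
h(v):=\sum_{k\ge0}\big(e^{-k^2}-e^{-(k+1)^2}\big)\,\vartheta(4^kv).
\]
This function is $C^\infty$, non-decreasing, flat at $0$ and positive for $v>0$. It equals $e^{-k^2}$ on $[4^{-k},2\cdot4^{-k}]$. For $E_h$, formula \eqref{eq:p} gives $p(t)\sim ct^{\gamma_0}\Lambda(t)$, where
\[
\Lambda(t):=\int_{\Sph}\big(1-\Delta(u)/t\big)_+^{\gamma_0}\dd u
\]
is bounded and non-decreasing. Put $t_k:=2\eps e^{-k^2}$. The integrand of $\Lambda(t_k)$ vanishes unless $|\widetilde u|^2<4^{-k}$. On $\{4^{-k}\le|\widetilde u|^2\le2\cdot4^{-k}\}$, the integrand of $\Lambda(2t_k)$ equals $2^{-\gamma_0}$. So there are $c',C'>0$ with
\[
\Lambda(t_k)\le C'2^{-k(d-1)}\qquad\text{and}\qquad\Lambda(2t_k)-\Lambda(t_k)\ge c'2^{-k(d-1)}.
\]
The second inequality gives $\log\Lambda(2t_k)/\log(2t_k)\to0$. If $\Lambda$ were regularly varying, its index would thus be $0$, and $\Lambda(2t_k)/\Lambda(t_k)$ would tend to $1$. But this ratio is at least $1+c'/C'$. Hence $p$ is not regularly varying, and Theorem~\ref{thm:smooth} excludes a limit law.
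\end{proof}

\section{Applications 2 -- Sets with no unique diameter}\label{sec:nonunique}

\subsection{Manifolds of diameters}

\begin{corollary}\label{cor:manifold}
Assume Conditions~\ref{c:smooth} and \ref{c:dens}, and let $\mathcal U$ be a compact $C^2$ submanifold of $\Sph$, without boundary and of dimension $k\ge1$. Suppose that, in geodesic normal coordinates $v$ at $u\in\mathcal U$, we have $\Delta=\frac12v^\top K_uv+o(|v|^2)$ for $v$ normal to $\mathcal U$, uniformly in $u$, where $K_u$ is positive definite and continuous in $u$. Then, with $\gamma:=d+1+2\beta-k/2$,
\[
\P\big(n^{2/\gamma}(D-M_n)>t\big)\to\exp\Big(-\frac c2\,t^\gamma\Big),\qquad c:=\frac{(2\pi)^{d-1-k/2}D^{d-1}\Gamma(\beta+1)^2}{\Gamma(\gamma+1)}\int_{\mathcal U}\frac{\psi(u)}{\sqrt{\det K_u}}\dd u.
\]
\end{corollary}

\begin{proof}
There are infinitely many diameters, so one of them is degenerate by Lemma~\ref{lem:poles}. The sets $\{\Delta<t\}$ shrink to $\mathcal U$. Evaluate \eqref{eq:p} in tubular coordinates, using \eqref{eq:beta} with $j=d-1-k$ and $b=\gamma_0$. This gives $p(t)\sim ct^\gamma$, and \eqref{eq:uniform} finishes the proof.
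\end{proof}

For a convex body of constant width with a $C^2$ boundary we have $\Delta\equiv0$. The corollary applies with $k=d-1$ and $\det K_u:=1$. If $\beta=0$, the rate is $n^{4/(d+3)}$, as for the ball.

\subsection{Ellipsoids with no unique major half-axis}

Let $E$ be the ellipsoid with half-axes $1=a_1=\ldots=a_e>a_{e+1}\ge\ldots\ge a_d>0$, where $2\le e\le d$. Then $D=2$, $\mathcal U=\mathcal S^{e-1}\times\{\mathbf 0\}$, and
\[
\Delta(u)=2-2\Big(1+\sum_{j>e}(a_j^{-2}-1)u_j^2\Big)^{-1/2}.
\]
So $\det K_u=\prod_{j>e}2(a_j^{-2}-1)$. At each pole, $\det(H_x+H_{x^*})=2^{d-1}\prod_{j>e}a_j^{-2}$. Corollary~\ref{cor:manifold} therefore applies to every density satisfying Condition~\ref{c:dens}, with
\[
\gamma=\frac{2d-e+3}2+2\beta,\qquad c=\frac{2^{d-1}\pi^{d-\frac{e+1}2}\Gamma(\beta+1)^2}{\Gamma(\gamma+1)}\prod_{j>e}\frac{a_j^2}{\sqrt{1-a_j^2}}\int_{\mathcal U}w(u)w(-u)\dd u.
\]
For $\beta=0$ and constant $w$ this is the theorem of \cite{HJ}, with the constant in closed form. For $\beta=0$ and continuous $w$ it confirms the conjecture made there.

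\begin{example}
The Pearson Type II density on $E$ is
\[
f(z)=C_\beta\Big(1-\sum_j\frac{z_j^2}{a_j^2}\Big)^\beta,\qquad C_\beta:=\frac{\Gamma(\frac d2+\beta+1)}{\Gamma(\beta+1)\,\pi^{d/2}\prod_ja_j}.
\]
It satisfies Condition~\ref{c:dens} with $w=2^\beta C_\beta$ at the poles. For each $\beta>-1$ and $t>0$, we obtain
\[
\P\Big(n^{\frac4{2d-e+4\beta+3}}(2-M_n)>t\Big)\to\exp\bigg(-\frac{2^{d-1+2\beta}\,\Gamma(\frac d2+\beta+1)^2}{\sqrt\pi\,\Gamma(\frac e2)\,\Gamma(\gamma+1)\prod_{j>e}\sqrt{1-a_j^2}}\;t^\gamma\bigg).
\]
This solves the open problem in \cite[Section 6.2]{S19}.
\end{example}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:poles}]
If $|x-y|=D$, then $x$ maximizes $|\cdot-y|$ on $E$. So $(x-y)/D$ is the outer unit normal at $x$, and this determines $y=x^*$. For boundary points near $x$ and $x^*$, the right-hand side of \eqref{eq:taylor} is $q_x(z,z')+o(|z|^2+|z'|^2)$. The left-hand side is non-negative, so $q_x\ge0$. Taking $z'=0$ or $z=0$ shows that all eigenvalues of $H_x$ and $H_{x^*}$ are at least $1/D$. The minimum of $z^\top H_xz+z'^\top H_{x^*}z'$ subject to $z-z'=v$ equals $v^\top(H_x^{-1}+H_{x^*}^{-1})^{-1}v$, which gives the eigenvalue criterion. If $q_x$ is definite, the same expansion shows that the diameter is isolated among all diameters. The set of diameters is compact, and the last assertion follows.
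\end{proof}

For Lemma~\ref{lem:int} we work in an elementary extension $\mathcal R$ of $\R_{\rm an,exp}$, with a constant symbol for each real number. For $g,h\in\mathcal R$, write $g\preceq h$ if $|g|\le N|h|$ for some $N\in\N$. Write $g\prec h$ if $N|g|<|h|$ for all $N\in\N$, and $g\asymp h$ if $g\preceq h\preceq g$. For a subset of $\mathcal R$, its \emph{an-closure} is its definable closure in the reduct without $\exp$. We use two published results.

\begin{itemize}
\item[(D3)] Every definable function is piecewise given by finitely many terms built from constants, variables, ring operations, restricted analytic functions, $\exp$ and $\log$ \cite[Corollary 4.7]{DMM94}.
\item[(D4)] Let $R\subset\mathcal R$ be an-closed, and let $\K$ be the an-closure of $R$ and $r$ further elements. For any non-zero $g_1,\ldots,g_{r+1}\in\K$ there are integers $k_i$, not all zero, and $c\in R$ with $c\prod_ig_i^{k_i}\asymp1$. This is the valuation inequality for $\R_{\rm an}$; see \cite[Section 3]{DMM94} and \cite[Section 5]{vdD97}.
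\end{itemize}

\begin{lemma}\label{lem:prim}
Let $F:\R^m\times\R\to[0,\infty)$ be definable. Let $(\theta,y)\in\mathcal R^{m+1}$ satisfy $F(\theta,y)>0$ and $y\ne c(\theta)$ for every definable function $c:\R^m\to\R$. Then there is a definable $G:\R^{m+1}\to\R$ such that $\partial_yG(\theta,y)$ exists and $\partial_yG(\theta,y)/F(\theta,y)-1\prec1$.
\end{lemma}

\begin{proof}
Let $R$ and $\K$ be the sets of values $c(\theta)$ and $G(\theta,y)$ of all definable functions $c$ and $G$. By definable choice, both are elementary substructures of $\mathcal R$. Since $y\notin R$, o-minimality shows that each $R$-definable subset of $\mathcal R$ containing $y$ contains an open interval around $y$ with endpoints in $R\cup\{\pm\infty\}$. So each $G(\theta,\cdot)$ is $C^1$ on such an interval, and two of these functions that agree at $y$ agree on such an interval. Consequently,
\[
G(\theta,y)':=\partial_yG(\theta,y)
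\]
is a well-defined derivation on $\K$, and its field of constants is $R$. We abbreviate $F(\theta,y)$ to $F$. We have to find $G\in\K$ with $G'/F-1\prec1$.

Call a non-zero $g\in\K$ \emph{new} if there is no $c\in R$ with $g\asymp c$. If $g\ne0$ is not new, taking a standard part gives a $c\in R$ with $c/g-1\prec1$.

\emph{Step 1: If $g$ is new and $u\in\K$ satisfies $u\preceq1$, then $u'\prec g'/g$.} We have $g'\ne0$ because $g\notin R$. Suppose that $|u|\le N$ and $|u'|\ge|g'/g|/N$ for some $N\in\N$. Regard $u$ and $g$ as $R$-definable functions. On an interval around $y$ as above, they are $C^1$, $gg'$ does not vanish, and both inequalities hold. Choose $y_0\in R$ in this interval. Cauchy's mean value theorem, which transfers to $\mathcal R$, gives
\[
\big|\log|g(y)|-\log|g(y_0)|\big|\le N|u(y)-u(y_0)|\le2N^2.
\]
So $g\asymp g(y_0)\in R$, a contradiction.

\emph{Step 2: $F$ lies in a subfield $\K_r$ that is closed under the derivation and is the an-closure of $R$ and $r$ further elements.} Evaluate a term for $F$, given by (D3), from the inside out. This produces fields $R=\K_0\subset\ldots\subset\K_r\subset\K$ with $F\in\K_r$, where $\K_j$ is the an-closure of $\K_{j-1}$ and an element $z_j\notin\K_{j-1}$. Here $z_1=y$, and each later $z_j$ is $\exp h$ or $\log h$ for some $h\in\K_{j-1}$.

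Suppose that $\K_{j-1}$ is closed under the derivation. Then $z_j'$ equals $1$, $z_jh'$ or $h'/h$, so it lies in $\K_j$. Every element of $\K_j$ has the form $\Phi(z_1,\ldots,z_j)$ with $\Phi$ definable over $R$ without $\exp$. The $z_i$ are independent over $R$ in this reduct, so by cell decomposition $\Phi$ is $C^1$ near $(z_1,\ldots,z_j)$. The chain rule gives $\Phi(z)'=\sum_i\partial_i\Phi(z)\,z_i'\in\K_j$. The claim follows by induction.

\emph{Step 3: The elements $g'/g$, for new $g\in\K_r$, fall into at most $r$ classes under $\asymp$.} Otherwise there are new $g_1,\ldots,g_{r+1}\in\K_r$ with pairwise inequivalent $g_i'/g_i$. By (D4), some $u=c\prod_ig_i^{k_i}$ with $(k_i)\ne0$ satisfies $u\asymp1$. Then
\[
u'\asymp u'/u=\sum_ik_i\,g_i'/g_i\asymp g_j'/g_j
\]
for some $j$, because the non-zero summands are pairwise inequivalent. This contradicts Step 1.

\emph{Step 4.} If $F$ is not new, choose $c\in R$ with $c/F-1\prec1$ and take $G=cy$. Otherwise, by Step 3, we can choose a new $g\in\K_r$ for which $\omega:=g'/g$ is minimal under $\preceq$. Put $F_1:=F/\omega$, which lies in $\K_r$. If $F_1$ is not new, choose $c\in R$ with $c/F_1-1\prec1$ and take $G=c\log|g|$. If $F_1$ is new, minimality gives
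\[
u:=\omega F_1/F_1'\preceq1.
\]
Then $G:=F_1u$ satisfies $G'=F_1\omega+F_1u'=F(1+u'/\omega)$, and $u'/\omega\prec1$ by Step 1.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:int}]
By Tonelli's theorem and induction on $k$, with $\eps/k$ at each step, it suffices to treat $k=1$. We may assume that $F$ is finite. Indeed, the set of $\theta$ for which $F(\theta,\cdot)=\infty$ on an interval is definable, and we put $I=\infty$ there. For all other $\theta$, the value $\infty$ occurs only at finitely many points and can be replaced by $0$.

For a definable $G$, let $S_G$ be the definable set of all $(\theta,y)$ at which $\partial_yG$ exists and $e^{-\eps}F\le\partial_yG\le e^\eps F$. We claim that $\{F>0\}$ is covered by finitely many sets $S_G$ and finitely many graphs $\{y=c(\theta)\}$ of definable functions. If not, the compactness theorem of first-order logic gives an elementary extension with a point of $\{F>0\}$ that lies in none of the sets $S_G$ and on none of these graphs. This contradicts Lemma~\ref{lem:prim}.

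Take a cell decomposition of $\R^{m+1}$ that is compatible with $\{F>0\}$ and with the sets of this finite cover. Cells that are graphs over $\R^m$ do not contribute to the integral. Every other cell in $\{F>0\}$ is a band $\{b(\theta)<y<c(\theta)\}$ contained in some $S_G$. The integral of $F(\theta,\cdot)$ over its fiber is within a factor $e^{\pm\eps}$ of
\[
\lim_{y\uparrow c(\theta)}G(\theta,y)-\lim_{y\downarrow b(\theta)}G(\theta,y)\in(0,\infty].
\]
This is a definable function on the base of the band. Extend it by $0$, and let $I$ be the sum of these functions over all bands in $\{F>0\}$.
\end{proof}

\end{document}
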